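\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Aq}{\mathcal A_q}
\newcommand{\cK}{\mathcal K}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fR}{\mathfrak R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\sW}{\mathsf W}
\newcommand{\sG}{\mathsf G}
\newcommand{\h}{\frac12}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
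\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Universal K-matrix and TT-relations for $\mathcal A_q$]{Universal K-matrix, TT-relations and Q-operators\\ for the centrally extended $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baseilhac, Gainutdinov and Lemarthe derived universal TT-relations for $\Aq$, the alternating central extension of the $q$-Onsager algebra, from a conjecture on a universal K-matrix. We prove both the relations and the conjecture. The relations are shown to hold for every operator-valued solution of the six-vertex reflection equation and every $q\neq\pm1$. When $q^2$ is a primitive $p$th root of unity, we show that the hierarchy closes at spin $p/2$ up to an explicit central series. For $q$ not a root of unity, we construct the universal K-matrix, specify the completion in which it lies, and identify its evaluation with the K-operator of $\Aq$ times the conjectured central factor. Finally, we construct universal Q-operators for non-diagonal boundary conditions. For generic boundary parameters, they solve the whole hierarchy through a quantum Wronskian formula.
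\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background \& motivation}
In Sklyanin's formalism~\cite{Sk88}, an open XXZ chain has one transfer matrix for each auxiliary spin $j$. These are built by fusion~\cite{KRS81,MN92}. The three-term recursion in $j$ that links them, known as the TT-relations, is the starting point of several approaches to the spectrum~\cite{Zh96,Ne02,YNZ06,FNR07}.

Baseilhac, Gainutdinov and Lemarthe~\cite{BGL} lifted this structure to the alternating central extension $\Aq$ of the $q$-Onsager algebra $O_q$~\cite{BS10,Te21}. From the fused K-operators of~\cite{LBG} they built universal transfer matrices $\sT^{(j)}(u)\in\Aq((u^{-1}))$. Their main theorem~\cite[Thm.\,3.3]{BGL} is the relation
\begin{equation}\label{TT}
\sT^{(j)}(u)=\sT^{(j-\h)}(uq^{-\h})\,\sT^{(\h)}(uq^{j-\h})
+\frac{\Gamma(uq^{j-\frac32})\Gamma_+(uq^{j-\frac32})}{c(u^2q^{2j})\,c(u^2q^{2j-2})}\,\sT^{(j-1)}(uq^{-1}),
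\end{equation}
where $c(u)=u-u^{-1}$ and $\Gamma,\Gamma_+$ are quantum determinants. It rests on two assumptions. The first is that $q$ is not a root of unity. The second is~\cite[Conj.\,3.1]{BGL}, which comes from~\cite[Conj.\,6.1]{LBG}: a universal K-matrix for $\Aq$ exists, and it evaluates to the fundamental K-operator times a prescribed central series. Without the conjecture, \eqref{TT} is verified in~\cite{BGL} for small spins only.

The closest general results are due to Appel and Vlaar. They construct tensor K-matrices for quantum symmetric pairs~\cite{AVa}, and show that their own boundary transfer matrices define a homomorphism on the Grothendieck ring~\cite{AVb}. These results do not cover roots of unity, and they use a twist different from the one in~\cite{LBG}. For the latter twist, the existence of a universal K-matrix is still listed as an open problem in the recent paper~\cite[Sec.\,1.3]{BG26}.

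\subsection{Goal \& method}
Our goal is threefold:
\begin{itemize}
\item[(i)] to remove both assumptions from~\eqref{TT}, and to describe the hierarchy at roots of unity;
\item[(ii)] to prove the conjecture itself;
\item[(iii)] to construct the universal Q-operators, a problem left open in~\cite[Sec.\,7.2]{BGL}.
\end{itemize}
For (i), we carry out fusion in the spirit of~\cite{KRS81,MN92,Zh96}, but with invariant subspaces and quotients in place of projectors. No denominators in $q$ appear, and only the reflection equations for spin $\h$ are used. For (ii), we obtain the main factor of the K-matrix as the canonical element of a pairing, an idea due to Kolb and Yakimov~\cite{KY20,KY26}. The further ingredient needed for the twist of~\cite{LBG} is that the diagram automorphism of the quantum loop algebra becomes inner in a suitable completion.

\subsection{Main results}
Concerning (i), Theorem~\ref{thm:TT} states that \eqref{TT} holds for all spins and all $q\ne\pm1$, for any solution of the reflection equation with entries in any algebra. If $q^2$ has finite order $p$, Theorem~\ref{thm:root} gives the additional relation
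\[
\sT^{(\frac p2)}(u)=d(uq^{\frac{p-1}2})\,\sT^{(\frac p2-1)}(u)+\Omega(u),
\qquad d(u)=-\frac{\Gamma(u)\Gamma_+(u)}{c(u^2q)c(u^2q^3)} .
\]
Here $\Omega(u)$ is formed from the four corner entries of the spin-$\frac p2$ K-operator, which we show to be central. This is a universal form of the truncation identity formulated by Nepomechie for the open spin-$\h$ chain~\cite{Ne02}. For related results without boundaries, see~\cite{BR89,Ta92}.

Concerning (ii), Theorem~\ref{thm:K} provides a universal K-matrix $\fK=(1\ot\varsigma\gamma)\Theta$ for $O_q$ and $\Aq$, and proves the evaluation formula of~\cite[Conj.\,3.1]{BGL}. The factor $\Theta$ is a tensor quasi K-matrix in the sense of~\cite{BW18,Ko20,AVa}, $\gamma$ is a Cartan factor, and $\varsigma$ implements the diagram automorphism. The conjecture leaves the completion unspecified. We show that $\varsigma$ belongs to a completion with respect to finite-dimensional modules (Proposition~\ref{prop:inner}), and that completing with respect to the degree alone cannot suffice (Remark~\ref{rem:parity}).

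Concerning (iii), Theorem~\ref{thm:Q} gives solutions of the universal TQ-relations of~\cite{BGL} as formal series, expresses every $\sT^{(j)}(u)$ through them, and shows in what sense they are limits as $j\to\infty$. This limit was proposed in~\cite{YNZ06}. Earlier constructions of Q-operators include~\cite{Ts21,VW20} for diagonal boundaries and~\cite{LP14} for the spin-$\h$ chain.

\smallskip
Section~\ref{sec2} sets up fusion. Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5} treat (i), (ii) and (iii) in turn, and Section~\ref{sec6} lists some consequences. Appendix~\ref{apA} matches our definitions with those of~\cite{BGL}. Appendices~\ref{apB} and~\ref{apC} contain two proofs postponed from Section~\ref{sec4}.

\smallskip
{\bf Conventions:} Algebras are associative and unital over $\C$. We fix $q\in\C^*$ with $q^2\neq1$, and a root $q^{1/4}$. We write $[n]_q=c(q^n)/c(q)$ and $[X,Y]_q=qXY-q^{-1}YX$. The space $V=\C^2$ has basis $\up,\dn$, and $\sigma_\pm,\sigma_z$ are the Pauli matrices. Rational functions are expanded in $u^{-1}$. Identities in several variables over an algebra $B$ are read in $B[[u_1^{-1},\dots,u_n^{-1}]][u_1,\dots,u_n]$. In this ring a variable may be replaced by a non-zero multiple of another, and non-zero scalar Laurent polynomials may be cancelled.

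\section{Fusion on symmetric tensors}\label{sec2}
In this section $q$ may be a root of unity. After fixing the setting, we define the fused K-operators by restricting an ordered product to symmetric tensors. We then compute the effect of contracting two tensor factors.

\subsection{Reflection equations}
The R-matrix
\[
R(u)=\begin{pmatrix}c(uq)&0&0&0\\0&c(u)&c(q)&0\\0&c(q)&c(u)&0\\0&0&0&c(uq)\end{pmatrix}
\]
commutes with the flip $P$ and obeys the Yang--Baxter equation
$R_{12}(u/v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u/v)$. It also satisfies
\begin{equation}\label{cross}
R(u)^{t_2}R(u^{-1}q^{-2})^{t_2}=\xi(u),\qquad \xi(u)=-c(u)c(uq^2)=\xi(u^{-1}q^{-2}).
\end{equation}
Let $\omega\colon V\ot V\to\C$ be the alternating form with $\omega(\up\ot\dn)=1$. Then $\ker R(q^{-1})=\ker\omega$.

Throughout Sections~\ref{sec2} and~\ref{sec3}, $B$ is any algebra, and $\cK(u)\in B((u^{-1}))\ot\End V$ and $K^+(u)\in\C((u^{-1}))\ot\End V$ are any solutions of
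\begin{align}
R(u/v)\cK_1(u)R(uv)\cK_2(v)&=\cK_2(v)R(uv)\cK_1(u)R(u/v),\label{RE}\\
R(v/u)K^+_1(u)R(1/uvq^2)K^+_2(v)&=K^+_2(v)R(1/uvq^2)K^+_1(u)R(v/u).\label{dRE}
\end{align}

\begin{example}\label{ex:Aq}
Let $q^4\ne1$, $k_\pm\in\C^*$ and $U=(qu^2+q^{-1}u^{-2})/[2]_q$. The algebra $\Aq$~\cite{BS10} is generated by the coefficients of four series $\sW_\pm(u),\sG_\pm(u)$ in $U^{-1}$ without constant term. Its defining relation is~\eqref{RE} for
\[
\cK(u)=\begin{pmatrix}uq\sW_+(u)-u^{-1}q^{-1}\sW_-(u)&\frac{\sG_+(u)}{k_-[2]_q}+\frac{k_+[2]_q}{c(q)}\\[1mm]
\frac{\sG_-(u)}{k_+[2]_q}+\frac{k_-[2]_q}{c(q)}&uq\sW_-(u)-u^{-1}q^{-1}\sW_+(u)\end{pmatrix}.
\]
The coefficients of $U^{-1}$ in $\sW_+$ and $\sW_-$ are denoted $\sW_0$ and $\sW_1$. As in~\cite{BGL}, we pair this solution with
\[
K^+(u)=\begin{pmatrix}uq\bar\varepsilon_++u^{-1}q^{-1}\bar\varepsilon_-&\bar k_+c(u^2q^2)/c(q)\\
\bar k_-c(u^2q^2)/c(q)&uq\bar\varepsilon_-+u^{-1}q^{-1}\bar\varepsilon_+\end{pmatrix},\qquad \bar\varepsilon_\pm,\bar k_\pm\in\C .
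\]
These matrices have the parity property
\begin{equation}\label{parity}
\cK(-u)=-\sigma_z\cK(u)\sigma_z,\qquad K^+(-u)=-\sigma_zK^+(u)\sigma_z .
\end{equation}
\end{example}

\subsection{Fused K-operators}
On $V^{\ot n}$ put
\[
X_{aa}=\cK_a(u_a),\quad X^+_{aa}=K^+_a(u_a),\quad
X_{ab}=R_{ab}(u_au_b),\quad X^+_{ab}=R_{ab}(1/u_au_bq^2)\quad(a<b).
\]
Order the pairs $a\le b$ componentwise. Let $\bK(u_1,\dots,u_n)$ be the product of all $X_{ab}$, taken from left to right in a total order refining this partial order. Let $\bK^+(u_1,\dots,u_n)$ be the product of all $X^+_{ab}$ in the opposite order. The choice of refinement does not matter: incomparable pairs are nested, $a<a'\le b'<b$, and the corresponding factors commute. We set
\[
\bM(u_1,\dots,u_n)=\prod_{a<b}\xi(u_au_b)^{-1}\;\bK^+(u_1,\dots,u_n)\,\bK(u_1,\dots,u_n),
\]
and we write $\check R_a(u)=P_{a,a+1}R_{a,a+1}(u)$.

\begin{lem}\label{lem:exch}
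If $\mathbb X$ is one of $\bK,\bK^+,\bM$, then
\[
\check R_a(u_a/u_{a+1})\,\mathbb X(\dots,u_a,u_{a+1},\dots)=\mathbb X(\dots,u_{a+1},u_a,\dots)\,\check R_a(u_a/u_{a+1}).
\]
In particular, $\mathbb X$ preserves $\ker\omega_{a,a+1}$ when $u_{a+1}=qu_a$.
\end{lem}
\begin{proof}
Order the pairs lexicographically, treating $a$ and $a+1$ as a single index. The factors of $\bK$ that involve these two indices then form consecutive blocks
\[
X_{ba}X_{b,a+1}\ \ (b<a),\qquad X_{aa}X_{a,a+1}X_{a+1,a+1},\qquad X_{ab}X_{a+1,b}\ \ (b>a+1).
\]
Moving $\check R_a(u_a/u_{a+1})$ through a block interchanges $u_a$ and $u_{a+1}$. This is~\eqref{RE} for the middle block, and the Yang--Baxter equation for the others. For $\bK^+$ the blocks are reversed, and \eqref{dRE} replaces~\eqref{RE}.
\end{proof}

Let $S^n=\bigcap_a\ker\omega_{a,a+1}\subset V^{\ot n}$ be the space of symmetric tensors. It has the basis $s_0,\dots,s_n$, where $s_m$ is the sum of all basis tensors with exactly $m$ factors $\dn$. We put $s_{-1}=s_{n+1}=0$.

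\begin{defn}\label{def:fus}
Let $n=2j$ and $u_a=uq^{a-j-\h}$. We set
\[
\cK^{(j)}(u)=\bK(u_1,\dots,u_n)\big|_{S^n},\qquad
K^{+(j)}(u)=\prod_{a<b}\xi(u_au_b)^{-1}\,\bK^+(u_1,\dots,u_n)\big|_{S^n},
\]
and $\sT^{(j)}(u)=\tr_{S^n}\bigl(K^{+(j)}(u)\cK^{(j)}(u)\bigr)$, with $\sT^{(0)}(u)=1$.
\end{defn}

For Example~\ref{ex:Aq} with $q$ not a root of unity, these are exactly the objects of~\cite{BGL}, normalization included. This is checked in Appendix~\ref{apA}.

Add a further copy of $V$, labelled $0$, and put $Y_n(w)=R_{01}(w)R_{02}(wq)\cdots R_{0n}(wq^{n-1})$. Then
\begin{equation}\label{cyc}
\check R_1(w)\check R_2(wq)\cdots\check R_n(wq^{n-1})(x\ot y)=Y_n(w)(y\ot x),\qquad x\in V^{\ot n},\ y\in V .
\end{equation}
Use Lemma~\ref{lem:exch} to move $v$ from the last place to the first in $\bK(u,uq,\dots,uq^{n-1},v)$. With $\bK=\bK(u,\dots,uq^{n-1})$, the result is
\begin{equation}\label{fRE}
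Y_n(u/v)\,\bK\,Y_n(uv)\,\cK_0(v)=\cK_0(v)\,Y_n(uv)\,\bK\,Y_n(u/v).
\end{equation}

\subsection{Contraction and quantum determinants}
By Lemma~\ref{lem:exch} there are series $\Gamma(u)$ and $\Gamma_+(u)$ such that
\[
\omega\,\bK(u,uq)=\Gamma(u)\,\omega,\qquad \omega\,\bK^+(u,uq)=\Gamma_+(u)\,\omega .
\]
They are the traces of these operators against $(1-P)/2$, and hence the quantum determinants of~\cite[Sec.\,2.7]{BGL}. We put $d(u)=\Gamma(u)\Gamma_+(u)/\xi(u^2q)$.

\begin{lem}\label{lem:contr}
The coefficients of $\Gamma(u)$ commute with the entries of $\cK(v)$. If $u_n=qu_{n-1}$, then
\[
\omega_{n-1,n}\,\bM(u_1,\dots,u_n)=\bM(u_1,\dots,u_{n-2})\,d(u_{n-1})\,\omega_{n-1,n}.
\]
\end{lem}
\begin{proof}
By the Yang--Baxter equation, $Y_2(w)$ preserves $V\ot\ker\omega$. Hence $\omega_{12}Y_2(w)=D\,\omega_{12}$ for a matrix $D$ acting on the factor $0$. The R-matrix conserves the number of $\dn$'s and commutes with the reversal of all arrows, so $D$ is a scalar. Evaluation on $\up\ot\dn\ot\up$ gives
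\begin{equation}\label{Rdet}
\omega_{12}R_{01}(w)R_{02}(wq)=-\xi(w)\,\omega_{12}.
\end{equation}
The first claim, due to Sklyanin~\cite{Sk88}, follows by applying $\omega_{12}$ to~\eqref{fRE} for $n=2$.

For the second claim, write
\[
\bK(u_1,\dots,u_n)=\bK(u_1,\dots,u_{n-2})\prod_{b\le n-2}\bigl(X_{b,n-1}X_{bn}\bigr)\,X_{n-1,n-1}X_{n-1,n}X_{nn}.
\]
Moving $\omega_{n-1,n}$ through this product leaves $\bK(u_1,\dots,u_{n-2})\,\Gamma(u_{n-1})\prod_b(-\xi(u_bu_{n-1}))$. In $\bK^+$ the blocks are $X^+_{bn}X^+_{b,n-1}$, and \eqref{Rdet} applies to them with $w=1/u_bu_nq^2$. This leaves $\bK^+(u_1,\dots,u_{n-2})\,\Gamma_+(u_{n-1})\prod_b(-\xi(u_bu_n))$. The two products over $b$ cancel against the normalization of $\bM$. The remaining factor $\xi(u_{n-1}u_n)^{-1}$ completes $d(u_{n-1})$.
\end{proof}

\section{Universal TT-relations for all $q$}\label{sec3}
We first prove~\eqref{TT} by computing one trace in two ways. We then show that at a root of unity $S^p$ acquires an invariant subspace, which closes the hierarchy. It is convenient to use
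\[
t_n(u)=\tr_{S^n}\bM(u,uq,\dots,uq^{n-1}),\qquad\text{so that}\qquad \sT^{(j)}(u)=t_{2j}(uq^{-j+\h}).
\]

\subsection{The fusion hierarchy}

\begin{prop}\label{prop:tr}
Let $n\ge2$ and $u_a=uq^{a-1}$. The operator $\bM(u_1,\dots,u_n)$ has trace $t_{n-1}(u)\,t_1(u_n)$ on $S^{n-1}\ot V$, and trace $t_{n-2}(u)\,d(u_{n-1})$ on $(S^{n-1}\ot V)/S^n$.
\end{prop}
\begin{proof}
Put $Y=X_{1n}\cdots X_{n-1,n}$, $Y^+=X^+_{n-1,n}\cdots X^+_{1n}$ and $\xi_*=\prod_{a<n}\xi(u_au_n)$. Then
\[
\bM(u_1,\dots,u_n)=\xi_*^{-1}K^+_n(u_n)\,Y^+\,\bM'\,Y\,\cK_n(u_n),\qquad \bM'=\bM(u_1,\dots,u_{n-1}).
\]
By the Yang--Baxter equation, $Y$ and $Y^+$ preserve $S^{n-1}\ot V$. View them as $2\times2$ matrices with respect to the last factor. Their entries are operators on $S^{n-1}$ with scalar coefficients. Transposition in the last factor reverses the order of the R-matrices in $Y$ and in $Y^+$. So \eqref{cross} gives $Y^{t_n}(Y^+)^{t_n}=\xi_*$, that is, $\sum_kY_{kl}Y^+_{mk}=\xi_*\delta_{lm}$. The first trace is therefore
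\[
\xi_*^{-1}\sum_{i,m,k,l}K^+(u_n)_{im}\,\tr_{S^{n-1}}\bigl(\bM'\,Y_{kl}Y^+_{mk}\bigr)\,\cK(u_n)_{li}=t_{n-1}(u)\,t_1(u_n).
\]
Next, the sequence
\begin{equation}\label{ses}
0\longrightarrow S^n\longrightarrow S^{n-1}\ot V\xrightarrow{\ \omega_{n-1,n}\ }S^{n-2}\longrightarrow0
\end{equation}
is exact, by the definition of $S^n$ and a count of dimensions. The second trace now follows from Lemma~\ref{lem:contr}.
\end{proof}

\begin{thm}\label{thm:TT}
Let $q^2\neq1$, and let $\cK(u)$ and $K^+(u)$ be any solutions of~\eqref{RE} and~\eqref{dRE}. Then the TT-relations~\eqref{TT} hold for all $j\in\{1,\frac32,2,\dots\}$. In particular they hold in $\Aq$.
\end{thm}
\begin{proof}
Traces are additive, so Proposition~\ref{prop:tr} gives
\begin{equation}\label{rec}
t_n(u)=t_{n-1}(u)\,t_1(uq^{n-1})-t_{n-2}(u)\,d(uq^{n-2}).
\end{equation}
By Lemma~\ref{lem:contr}, the factor $d$ may be moved to the left. Put $n=2j$ and replace $u$ by $uq^{-j+\h}$.
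\end{proof}

By induction on $n\ge1$, with $t_{-1}=0$, the recursion~\eqref{rec} takes the following matrix form.

\begin{cor}\label{cor:mat}
Let $C(u)=\left(\begin{smallmatrix}t_1(u)&-d(u)\\1&0\end{smallmatrix}\right)$. Then
\[
C(u)C(uq)\cdots C(uq^{n-1})=\begin{pmatrix}t_n(u)&-t_{n-1}(u)\,d(uq^{n-1})\\ t_{n-1}(uq)&-t_{n-2}(uq)\,d(uq^{n-1})\end{pmatrix}.
\]
\end{cor}

\subsection{Closure at roots of unity}
We need the known explicit form of the fused R-matrix, see Appendix~\ref{apA}. On $V\ot S^n$ one has $Y_n(w)=\prod_{k=1}^{n-1}c(wq^k)\,L_n(w)$, where
\begin{equation}\label{Ln}
\begin{aligned}
L_n(w)(\up\ot s_m)&=c(wq^{n-m})\,\up\ot s_m+c(q^{n-m+1})\,\dn\ot s_{m-1},\\
L_n(w)(\dn\ot s_m)&=c(wq^{m})\,\dn\ot s_m+c(q^{m+1})\,\up\ot s_{m+1}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:root}
Let $q^2$ be a primitive $p$th root of unity, $p\ge2$, and assume~\eqref{parity}. Let $\cK_\circ(u)$ and $K^+_\circ(u)$ be the $2\times2$ submatrices of $\cK^{(\frac p2)}(u)$ and $K^{+(\frac p2)}(u)$ with rows and columns $s_0,s_p$. Then the entries of $\cK_\circ(u)$ commute with those of $\cK(v)$, and
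\begin{equation}\label{closure}
\sT^{(\frac p2)}(u)=d(uq^{\frac{p-1}2})\,\sT^{(\frac p2-1)}(u)+\Omega(u),\qquad \Omega(u)=\tr\bigl(K^+_\circ(u)\cK_\circ(u)\bigr).
\end{equation}
For $B=\Aq$, the series $\Omega(u)$ is thus central.
\end{thm}
\begin{proof}
Put $\epsilon=q^p=\pm1$, $Z=\diag(1,\epsilon)$ and $u_a=uq^{a-\frac{p+1}2}$, so that $u_{p+1}=\epsilon u_1$. By Lemma~\ref{lem:exch}, the operator $J=\check R_1(q)\cdots\check R_{p-1}(q^{p-1})$ satisfies
\[
J\,\mathbb X(u_2,\dots,u_p,u_1)=\mathbb X(u_1,\dots,u_p)\,J,\qquad \mathbb X=\bK,\ \bK^+,\ \bM .
\]
Restrict $J$ to $S^{p-1}\ot V$, which is invariant under $\mathbb X(u_2,\dots,u_p,u_1)$. We have $c(q^{p-m})=-\epsilon\,c(q^m)$. So by~\eqref{cyc} and~\eqref{Ln}, up to the non-zero factor $\prod_{k=2}^{p-1}c(q^k)$, the restriction is the map to $S^p$ given by
\[
s_m\ot\up\mapsto-\epsilon\,c(q^m)\,s_m,\qquad s_{m-1}\ot\dn\mapsto c(q^m)\,s_m .
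\]
Its image is $S'=\mathrm{span}(s_1,\dots,s_{p-1})$. Its kernel is $Z_pS^p$, where $Z_p$ acts on the last factor. In particular, $S'$ is invariant under $\bK(u_1,\dots,u_p)$ and $\bK^+(u_1,\dots,u_p)$. The operators induced by $\cK^{(\frac p2)}(u)$ and $K^{+(\frac p2)}(u)$ on $S^p/S'$ are $\cK_\circ(u)$ and $K^+_\circ(u)$.

From~\eqref{parity} and $R(-w)=-(1\ot\sigma_z)R(w)(1\ot\sigma_z)$ we get
\[
\bM(u_2,\dots,u_p,u_1)=Z_p\,\bM(u_2,\dots,u_{p+1})\,Z_p .
\]
Hence $JZ_p$ identifies $\bM(u_2,\dots,u_{p+1})$ on $(S^{p-1}\ot V)/S^p$ with $\bM(u_1,\dots,u_p)$ on $S'$. By Proposition~\ref{prop:tr}, the trace on $S'$ is $t_{p-2}(u_2)\,d(u_p)$. The trace on $S^p/S'$ is $\Omega(u)$, and \eqref{closure} follows.

Finally, \eqref{Ln} shows that $Y_p(w)$ preserves $V\ot S'$ and acts on $V\ot S^p/S'$ as $\epsilon\prod_{k=0}^{p-1}c(wq^k)\,Z\ot Z$. Pass to this quotient in~\eqref{fRE} and cancel the scalar factors. The result says that $1\ot Z\cK_\circ(u)Z$ commutes with $\cK(v)\ot1$, which is the first claim.
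\end{proof}

\section{The universal K-matrix for $\mathcal A_q$}\label{sec4}
In this section $q$ is not a root of unity, and $\cK(u)$ is the K-operator of Example~\ref{ex:Aq}. We recall the algebraic setting of~\cite{LBG}, describe the completion and state the theorem. The proof has three steps: the construction of $\Theta$, the coproduct axioms, and the evaluation.

\subsection{The quantum loop algebra and the coaction}
Let $a_{ii}=2$ and $a_{01}=a_{10}=-2$. The quantum loop algebra $H$ is generated by $E_i,F_i,K_i^{\pm\h}$, $i=0,1$, with $K_0^\h K_1^\h=1$,
\[
K_i^\h E_j=q^{a_{ij}/2}E_jK_i^\h,\qquad K_i^\h F_j=q^{-a_{ij}/2}F_jK_i^\h,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{c(q)},
\]
and the $q$-Serre relations $\mathcal S(E_i,E_j)=\mathcal S(F_i,F_j)=0$ for $i\ne j$. Here $\mathcal S(x,y)=[x,[x,[x,y]_q]_{q^{-1}}]$. The $K_i^\h$ are group-like, and $\Delta(x)=x\ot K_i^\h+K_i^{-\h}\ot x$ for $x=E_i,F_i$. We grade $H$ by $\deg E_i=1=-\deg F_i$. The evaluation representation $\pi_u$ on $V$ is
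\[
E_1\mapsto u^{-1}\sigma_+,\quad E_0\mapsto u^{-1}\sigma_-,\quad F_1\mapsto u\sigma_-,\quad F_0\mapsto u\sigma_+,\quad K_1^\h\mapsto q^{\sigma_z/2}.
\]
The form $\omega$ is a morphism from $\pi_u\ot\pi_{uq}$ to the trivial module. The twist $\eta$ is the automorphism
\[
\eta(E_i)=F_{1-i},\qquad\eta(F_i)=E_{1-i},\qquad\eta(K_i^\h)=K_{1-i}^{-\h}.
\]
It satisfies $\Delta\eta=(\eta\ot\eta)\Delta^{\rm op}$ and $\pi_{u^{-1}}\eta=\pi_u$.

Write $k_1=k_+$ and $k_0=k_-$. Put $\rho=k_+k_-[2]_q^2$, $\zeta=k_+k_-/(q^2-1)$ and
\[
e_i=k_iq^\h E_iK_i^\h,\qquad y_i=c(q)k_i^{-1}q^{-\h}K_i^{-\h}F_i,\qquad f_i=\zeta y_iK_i=k_{1-i}q^{-\h}F_iK_i^\h .
\]
Then $[e_i,y_j]=\delta_{ij}(K_i-K_i^{-1})$ and $\Delta(y_i)=y_i\ot1+K_i^{-1}\ot y_i$. Let $N^+$, $N$ and $H^0$ be the subalgebras generated by the $e_i$, the $y_i$ and the $K_i^{\pm\h}$, respectively. Let $N_n\subset N$ be the span of the words of length $n$. We use three standard facts~\cite{Ka91,Ro98,Da98}.
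\begin{itemize}
\item[(H1)] Multiplication $N\ot H^0\ot N^+\to H$ is bijective, and $N$ is presented by the $q$-Serre relations.
\item[(H2)] The formula $[e_i,x]=r_i(x)K_i-K_i^{-1}\ell_i(x)$ defines operators $\ell_i,r_i$ on $N$. The $\ell_i$ satisfy the $q$-Serre relations and commute with the $r_j$.
\item[(H3)] If $n>0$ and $x\in N_n$ is killed by $\ell_0$ and $\ell_1$, then $x=0$.
\end{itemize}
The definition of $\ell_i$ and $r_i$ gives
\begin{equation}\label{Leib}
\begin{aligned}
\ell_i(y_jx)&=\delta_{ij}x+q^{-a_{ij}}y_j\ell_i(x),&\ell_i(xy_j)&=\ell_i(x)y_j+\delta_{ij}K_ixK_i^{-1},\\
r_i(xy_j)&=\delta_{ij}x+q^{-a_{ij}}r_i(x)y_j,&r_i(y_jx)&=y_jr_i(x)+\delta_{ij}K_ixK_i^{-1}.
\end{aligned}
\end{equation}

The algebra $O_q$ has generators $w_0,w_1$ and relations $\mathcal S(w_i,w_j)=\rho[w_i,w_j]$ for $i\neq j$. It is a right $H$-comodule algebra~\cite{LBG} with
\[
\delta(w_i)=1\ot(e_i+f_i)+w_i\ot K_i .
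\]
By~\cite{Te21}, the map $w_1\mapsto\sW_0$, $w_0\mapsto\sW_1$ embeds $O_q$ in $\Aq$, and $\Aq=O_q\ot\mathcal Z$ where $\mathcal Z$ is the centre. We extend $\delta$ to $\Aq$ by $\delta(z)=z\ot1$ for $z\in\mathcal Z$. Appendix~\ref{apC} shows that there is no other extension to a coaction $\Aq\to\Aq\ot H$.

\subsection{The completion and the main statement}
For an algebra $A$, let $A\hot H$ be the algebra of series $\sum_{n\le n_0}X_n$, with $X_n\in A\ot H$ of degree $n$ in the second leg. It contains $A\hot N=\prod_nA\ot N_n$. The component in $A\ot N_0$ is called the constant term.

Write $K_1=q^h$. The universal R-matrix is $\fR=\kappa\,\Xi$, where $\kappa=q^{h\ot h/2}$ and $\Xi\in N^+\hot N$. The series $\Xi$ has constant term $1$. In each of its terms, the number of $e_i$'s in the first leg equals the number of $y_i$'s in the second. One has $\fR\Delta(x)=\Delta^{\rm op}(x)\fR$ and, as recalled in~\cite[Sec.\,3.1]{BGL},
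\begin{equation}\label{mu}
(\pi_u\ot\pi_v)(\fR)=\mu(u/v)R(u/v),\qquad \mu(u)=u^{-1}q^{-\h}\exp\Bigl(\sum_{k\ge1}\frac{q^{2k}+q^{-2k}}{1+q^{2k}}\frac{u^{-2k}}k\Bigr).
\end{equation}

Like $\fR$, the K-matrix is a series times a prefactor defined on finite-dimensional modules. Choose $\alpha$ with $\alpha^2k_+k_-=-1$. On $V^{\ot n}$ put
\[
\gamma=q^{-h^2/4},\qquad \varsigma=\begin{pmatrix}0&\alpha k_+\\ \alpha k_-&0\end{pmatrix}^{\ot n}.
\]
Then $\Delta(\varsigma)=\varsigma\ot\varsigma$ and $\Delta(\gamma)=(\gamma\ot\gamma)\kappa^{-1}$. On $V\ot V$ we have $\omega\varsigma=\omega\gamma=\omega$. Conjugation by $\varsigma$ is the Hopf involution of $H$ that interchanges the indices $0$ and $1$ of $e_i$, $f_i$ and $K_i^\h$. Conjugations by $\gamma$ and $\kappa$ are the automorphisms that fix the $K_i^\h$ and are given by
\begin{gather*}
\gamma^{-1}e_i\gamma=qe_iK_i,\qquad\gamma^{-1}y_i\gamma=qy_iK_i^{-1},\\
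\kappa^{-1}(e_i\ot1)\kappa=e_i\ot K_i^{-1},\qquad\kappa^{-1}(y_i\ot1)\kappa=y_i\ot K_i,
\end{gather*}
and symmetrically in the second leg.

For $a\in\C^*$ let $V_a$ be the module $\pi_a$. Note that $V_{-a}\cong V_a$. Since $-1\notin q^{\mathbb Z/2}$, we can choose a set $\Sigma=q^\h\Sigma\subset\C^*$ containing exactly one element of each pair $\pm a$. Define the completion
\[
\overline H=\varprojlim_M H/\mathrm{Ann}(M),
\]
where $M$ runs over the finite direct sums of tensor products of modules $V_a$, $a\in\Sigma$. The following is proved in Appendix~\ref{apB}.

\begin{prop}\label{prop:inner}
The operators $\gamma$ and $\varsigma$ belong to $\overline H$.
\end{prop}

The action of $\gamma$ and $\varsigma$ on $V_a$ does not depend on $a$, and we use the same matrices for $\pi_u$ with $u$ formal. As is usual for $\fR$, an identity with prefactors has the following meaning: once moved to the left, the prefactors on the two sides agree, and the remaining series agree term by term.

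Put $\fR^\eta=(\eta\ot\id)(\fR)$. The axioms of~\cite[Def.\,2.7]{LBG} for the twist pair $(\eta,1\ot1)$ are
\begin{align}
\fK\,\delta(b)&=(\id\ot\eta)\delta(b)\;\fK\qquad(b\in\Aq),\tag{K1}\label{K1}\\
(\delta\ot\id)(\fK)&=(\fR^\eta)_{32}\,\fK_{13}\,\fR_{23},\tag{K2}\label{K2}\\
(\id\ot\Delta)(\fK)&=\fK_{13}\,\fR^\eta_{23}\,\fK_{12}.\tag{K3}\label{K3}
\end{align}

\begin{thm}\label{thm:K}
There is a unique $\Theta\in O_q\hot N$ with constant term $1$ such that $\fK=(1\ot\varsigma\gamma)\Theta$ satisfies~\eqref{K1}. This $\fK$ also satisfies~\eqref{K2} and~\eqref{K3}. Moreover
\begin{equation}\label{conj}
(\id\ot\pi_{u^{-1}})(\fK)=\nu(u)\,\cK(u),\qquad \mu(u^2q)\,\nu(u)\,\nu(uq)\,\Gamma(u)=1,
\end{equation}
for an invertible series $\nu(u)\in\mathcal Z[[u^{-1}]]$. Thus \cite[Conj.\,3.1]{BGL} holds.
\end{thm}

\begin{rem}\label{rem:parity}
A factor such as $\varsigma$ cannot be avoided. Every $x\in H$ satisfies $\pi_{-u}(x)=\sigma_z\pi_u(x)\sigma_z$, and so do $\gamma$ and all elements of $\Aq\hot H$. The second equation in~\eqref{conj} determines $\nu(u)$ from its constant term, so $\nu(u)$ is even. By~\eqref{parity}, $\nu(u)\cK(u)$ has the opposite parity. It is therefore not the evaluation of any element of $\Aq\hot H$, with or without a Cartan factor.
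\end{rem}

\subsection{Construction of $\Theta$}
We omit tensor signs where the legs are clear. The automorphism $\phi=\Ad\bigl((\varsigma\gamma)^{-1}\bigr)\circ\eta$ of $H$ satisfies
\[
\phi(f_i)=e_i,\qquad\phi(e_i)=\zeta K_i^{-1}y_i,\qquad\phi(K_i^\h)=K_i^{-\h}.
\]
The axiom~\eqref{K1} is trivial for $b\in\mathcal Z$. It is therefore equivalent to
\begin{equation}\label{star}
\Theta\bigl(e_i+(w_i+\zeta y_i)K_i\bigr)=\bigl(e_i+K_i^{-1}(w_i+\zeta y_i)\bigr)\Theta,\qquad i=0,1 .
\end{equation}
The uniqueness of $\Theta$ is a special case of the next lemma.

\begin{lem}\label{lem:uniq}
Let $A$ be an algebra, and let $X\in A\hot N$ have constant term $0$. Suppose that $X(e_i+P_i)=(e_i+P'_i)X$ for $i=0,1$, where $P_i,P_i'\in A\ot H$ have only components of degree $\le0$. Then $X=0$.
\end{lem}
\begin{proof}
Otherwise, let $X_n\in A\ot N_n$ be the non-zero component with the least $n$. The terms of degree $1-n$ give $[e_i,X_n]=0$. By (H1) and (H2) we get $\ell_iX_n=0$ for both $i$, contrary to (H3).
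\end{proof}

\begin{lem}\label{lem:Fock}
The operators $D_i\colon x\mapsto\ell_i(x)-\zeta y_ix$ on $N$ satisfy the defining relations of $O_q$.
\end{lem}
\begin{proof}
Let $g_i$ be left multiplication by $-\zeta y_i$. Then $D_i=\ell_i+g_i$ and $\ell_ig_j=q^{-a_{ij}}g_j\ell_i-\zeta\delta_{ij}$. Fix $i\ne j$, and put $g'=[g_i,g_j]_{q^{-1}}$, $g''=[g_i,g']$ and $\beta=\zeta(q^3-q^{-1})$. The commutation relations and the $q$-Serre relation $[g_i,g'']_q=0$ give, in turn,
\[
[D_i,g_j]_{q^{-1}}=g',\qquad[D_i,g']=g''+\beta g_j,\qquad[D_i,g'']_q=\beta g'.
\]
The three brackets in $\mathcal S$ may be applied in any order. Hence
\[
\mathcal S(D_i,g_j)=\beta[D_i,g_j]_{q^{-1}}+\beta[D_i,g_j]_q=\rho[D_i,g_j].
\]
The commutation and $q$-Serre relations are preserved if we exchange $\ell$ with $g$ and reverse products. So $\mathcal S(D_i,\ell_j)=\rho[D_i,\ell_j]$ as well. Add the two identities.
\end{proof}

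\begin{prop}\label{prop:Theta}
The equations~\eqref{star} have a solution $\Theta=1+\sum_iw_i\ot y_i+\cdots\in O_q\hot N$.
\end{prop}
\begin{proof}
The relations of $O_q$ are invariant under reversal of words. By Lemma~\ref{lem:Fock}, the formula $x\cdot w_i=D_ix$ thus defines a right action of $O_q$ on $N$. Let $\langle b,x\rangle$ be the constant term of $x\cdot b$, and let $O^{\le n}\subset O_q$ be the span of the words of length at most $n$.

We have $\langle O^{\le n},N_m\rangle=0$ for $m>n$, and $\langle w_{i_1}\cdots w_{i_m},x\rangle=\ell_{i_m}\cdots\ell_{i_1}x$ for $x\in N_m$. Let $x\in\bigoplus_{m\le n}N_m$ be non-zero. By (H3), applied to its shortest component, $x$ pairs non-trivially with $O^{\le n}$. On the other hand $\dim O^{\le n}\le\sum_{m\le n}\dim N_m$, because the leading terms of the relations of $O_q$ are the $q$-Serre relations. Hence the pairing identifies $O_q$ with $\bigoplus_mN_m^*$.

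Let $\{x_k\}$ be a homogeneous basis of $N$, let $\{b^k\}$ be the dual basis of $O_q$, and put
\[
\Theta=\sum_kb^k\ot x_k .
\]
Its first terms are as stated. The map $\langle\,\cdot\,,x\rangle\ot\id$ sends $\Theta$ to $x$. Since $\langle w_ib,x\rangle=\langle b,D_ix\rangle$, it sends both $w_i\Theta$ and $D_i\Theta$ to $D_ix$. Therefore $D_i\Theta=w_i\Theta$, that is,
\[
\ell_i\Theta=(w_i+\zeta y_i)\Theta .
\]
Now put $Z_i=r_i\Theta-\Theta(w_i+\zeta y_i)$, which has constant term $0$. By (H2) and~\eqref{Leib}, each $D_j$ commutes with $x\mapsto r_i(x)-\zeta xy_i$. Hence $D_jZ_i=w_jZ_i$. If $Z_i$ were non-zero, its shortest component would be killed by both $\ell_j$, contrary to (H3). So
\[
r_i\Theta=\Theta(w_i+\zeta y_i).
\]
Inserting the last two formulas in $[e_i,\Theta]=(r_i\Theta)K_i-K_i^{-1}\ell_i\Theta$ gives~\eqref{star}.
\end{proof}

\subsection{The coproduct axioms}
For $b\in O_q$ write $(\delta\ot\id)\delta(b)=b_0\ot b_1\ot b_2$ in Sweedler's notation. Put $\Xi^\phi=(\phi\ot\id)(\Xi)$, so that $(\phi\ot\id)(\fR)=\kappa^{-1}\Xi^\phi$.

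\begin{proof}[Proof of~\eqref{K2}]
Move $b_0\ot b_1\ot b_2$ to the left through $\fR_{23}$, $\fK_{13}$ and $(\fR^\eta)_{32}$. It becomes, successively,
\[
b_0\ot b_2\ot b_1,\qquad b_0\ot b_2\ot\eta(b_1),\qquad b_0\ot b_1\ot\eta(b_2).
\]
By~\eqref{K1}, the left-hand side of~\eqref{K2} has the same intertwining property. The right-hand side equals $(\varsigma\gamma)_3X$, where
\[
X=\kappa_{23}^{-1}\,(\Xi^\phi)_{32}\,\Theta_{13}\,\kappa_{23}\;\Xi_{23}.
\]
In $(\Xi^\phi)_{32}$, each $y_i$ in the second leg is accompanied by one factor $K_i^{-1}y_i$ in the third. Conjugation by $\kappa_{23}^{-1}$ cancels these $K_i^{-1}$. Thus $X$ lies in $(O_q\ot H)\hot N$ and has constant term $1$. Take $b=w_i$ and apply Lemma~\ref{lem:uniq} to $X-(\delta\ot\id)(\Theta)$.
\end{proof}

\begin{proof}[Proof of~\eqref{K3}]
Moved to the left through $\fK_{12}$, $\fR^\eta_{23}$ and $\fK_{13}$, the element $b_0\ot b_1\ot b_2$ becomes
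\[
b_0\ot\eta(b_1)\ot b_2,\qquad b_0\ot\eta(b_2)\ot b_1,\qquad b_0\ot\eta(b_2)\ot\eta(b_1)=(\id\ot\Delta\eta)\delta(b).
\]
Again the left-hand side has the same intertwining property. Both sides have the prefactor $\Delta(\varsigma\gamma)_{23}$. The remaining series are
\[
X=(\id\ot\Delta)(\Theta),\qquad X'=\kappa_{23}\Theta_{13}\kappa_{23}^{-1}\;\Xi^\phi_{23}\;\Theta_{12}.
\]
Both lie in $A\hot N$ for $A=O_q\hot H$, and both have the invertible constant term $\Theta$. Hence $X^{-1}X'-1$ has constant term $0$ and commutes with $e_i+f_i+\delta(w_i)K_i$. It vanishes by Lemma~\ref{lem:uniq}.
\end{proof}

\subsection{Evaluation}

\begin{proof}[Proof of~\eqref{conj}]
Let $\mathbf K(u)=(\id\ot\pi_{u^{-1}})(\fK)\in O_q[[u^{-1}]]\ot\End V$. The constant terms of $\mathbf K(u)$ and $\cK(u)$ are both non-zero scalar multiples of $\varsigma$. The images of $\delta(\sW_0)$ and $\delta(\sW_1)$ under $\id\ot\pi_{u^{-1}}$ are
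\[
A_0(u)=\begin{pmatrix}q\sW_0&k_+u\\k_-u^{-1}&q^{-1}\sW_0\end{pmatrix},\qquad
A_1(u)=\begin{pmatrix}q^{-1}\sW_1&k_+u^{-1}\\k_-u&q\sW_1\end{pmatrix}.
\]
By~\eqref{K1} we have $\mathbf K(u)A_i(u)=A_i(u^{-1})\mathbf K(u)$. The K-operator $\cK(u)$ satisfies the same two equations~\cite[Prop.\,5.14]{LBG}; their entries follow at once from the first four lines of relations of $\Aq$ in~\cite[Sec.\,2.1]{BGL}. So $X=\mathbf K(u)^{-1}\cK(u)$ commutes with $A_0(u)$ and $A_1(u)$. With $x=X_{11}-X_{22}$, this implies
\begin{align*}
k_+u\,x&=[\sW_0,X_{12}]_q,\\
[2]_q\,(k_+uX_{21}-k_-u^{-1}X_{12})&=[x,\sW_0],\\
[2]_q\,(k_+u^{-1}X_{21}-k_-uX_{12})&=[x,\sW_1].
\end{align*}
If $x$, $X_{12}$ and $X_{21}$ are $O(u^{-m})$, these equations show that they are $O(u^{-m-1})$. Hence they vanish. Thus $X$ is an invertible series times the identity matrix, and we call this series $\nu(u)^{-1}$. It commutes with $\sW_0$ and $\sW_1$, so it is central in $\Aq=O_q\ot\mathcal Z$.

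Now evaluate~\eqref{K3} on $\pi_{u^{-1}q^{-1}}\ot\pi_{u^{-1}}$ and apply the invariant form $\omega$. The left-hand side gives $\omega$. So by~\eqref{mu},
\[
\omega=\mu(u^2q)\,\omega\,\mathbf K_2(u)R(u^2q)\mathbf K_1(uq).
\]
Conjugate by the flip and insert $\mathbf K=\nu\cK$. This gives $\mu(u^2q)\nu(u)\nu(uq)\Gamma(u)=1$, and Theorem~\ref{thm:K} is proved.
\end{proof}

\section{Universal Q-operators}\label{sec5}
We keep the setting of Example~\ref{ex:Aq}, with $q$ not a root of unity. The universal TQ-relations proposed in~\cite[Sec.\,7.2]{BGL} are
\begin{equation}\label{TQ}
\begin{aligned}
\sT^{(\h)}(u)\,\mathbf Q_+(u)&=\mathbf Q_+(uq^{-1})+d(u)\,\mathbf Q_+(uq),\\
\sT^{(\h)}(u)\,\mathbf Q_-(u)&=\mathbf Q_-(uq)+d(uq^{-1})\,\mathbf Q_-(uq^{-1}).
\end{aligned}
\end{equation}
We solve them by the classical power series method for $q$-difference equations. Theorem~\ref{thm:TT} then yields a Wronskian formula of the type known for closed chains~\cite{BLZ97}.

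Let $\mathcal B\subset\Aq$ be the subalgebra generated by the coefficients of $\sT^{(\h)}(u)$ and $\Gamma(u)$. It is commutative~\cite{Sk88}. Put
\[
\lambda_\pm=\frac{[2]_q}{c(q)^2}\,\bar k_\pm k_\mp,\qquad\bar\sT^{(j)}(u)=(uq)^{-4j}\,\sT^{(j)}(u),\qquad\bar d(u)=u^{-4}q^{-6}d(u).
\]
The explicit forms of $\cK(u)$ and $K^+(u)$ show that $\bar\sT^{(\h)}(u)$ and $\bar d(u)$ are power series in $u^{-2}$, with constant terms $\lambda_++\lambda_-$ and $\lambda_+\lambda_-$.

If $\lambda_+\lambda_-\neq0$, then \eqref{TQ} has no non-zero solution in $\Aq((u^{-1}))$, since the last term has higher degree than the other two. A scalar prefactor is therefore necessary. For $\lambda_\pm\neq0$, let $\theta^\pm(u)$ be an invertible scalar function with
\[
\theta^\pm(uq^{-1})=\lambda_\pm(uq)^2\,\theta^\pm(u),
\]
for instance the exponential of a quadratic polynomial in $\log u$.

\begin{thm}\label{thm:Q}
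{\rm(1)} Fix a sign such that $\lambda_\pm\ne0$ and $\lambda_\mp\neq q^{2m}\lambda_\pm$ for all $m\ge1$. Such a sign exists whenever $K^+$ is not diagonal. There is a unique $\sQ^\pm(u)\in1+u^{-2}\Aq[[u^{-2}]]$ for which $\mathbf Q_+(u)=\theta^\pm(u)\sQ^\pm(u)$ solves the first equation in~\eqref{TQ}. Its coefficients lie in $\mathcal B$.

{\rm(2)} Assume $\lambda_+\lambda_-\neq0$ and $\lambda_+/\lambda_-\notin q^{2\mathbb Z}$. Define $\mathsf w(u)\in1+u^{-2}\mathcal Z[[u^{-2}]]$ by $\bar d(u)\mathsf w(uq)=\lambda_+\lambda_-\mathsf w(u)$, and put $\sP^\pm(u)=\sQ^\mp(u)/\mathsf w(u)$. Then $\mathbf Q_-(u)=\sP^\pm(u)/\theta^\pm(uq^{-1})$ solves the second equation in~\eqref{TQ}. For all $j\in\{0,\h,1,\dots\}$,
\begin{equation}\label{Wr}
\bar\sT^{(j)}(u)=\frac{\lambda_+^{2j+1}\,\sQ^+(uq^{-j-\h})\,\sP^+(uq^{j+\h})-\lambda_-^{2j+1}\,\sQ^-(uq^{-j-\h})\,\sP^-(uq^{j+\h})}{\lambda_+-\lambda_-}.
\end{equation}

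{\rm(3)} If in addition $|\lambda_\pm|>|\lambda_\mp|$, then
\begin{align*}
\sQ^\pm(u)&=(1-\lambda_\mp/\lambda_\pm)\lim_{j\to\infty}\lambda_\pm^{-2j}\,\bar\sT^{(j)}(uq^{j+\h})&&\text{for }|q|>1,\\
\sP^\pm(u)&=(1-\lambda_\mp/\lambda_\pm)\lim_{j\to\infty}\lambda_\pm^{-2j}\,\bar\sT^{(j)}(uq^{-j-\h})&&\text{for }|q|<1.
\end{align*}
Here each coefficient converges within a finite-dimensional subspace of $\mathcal B$.
\end{thm}
\begin{proof}
(1) A suitable sign exists because $q$ is not a root of unity. The equation for $\sQ^\pm$ is
\begin{equation}\label{TQn}
\bar\sT^{(\h)}(u)\,\sQ^\pm(u)=\lambda_\pm\sQ^\pm(uq^{-1})+\lambda_\pm^{-1}\bar d(u)\,\sQ^\pm(uq).
\end{equation}
Its constant term holds identically. Its coefficient of $u^{-2m}$ expresses $(1-q^{2m})(\lambda_\pm-q^{-2m}\lambda_\mp)$ times the $m$th coefficient of $\sQ^\pm$ as a $\mathcal B$-linear combination of the earlier ones. This scalar is non-zero for $m\geq1$.

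(2) The equation for $\mathsf w$ is solved uniquely in the same way, with the scalars $\lambda_+\lambda_-(1-q^{-2m})$. Divide~\eqref{TQn} for the opposite sign by $\mathsf w(u)$. This gives
\[
\bar\sT^{(\h)}(u)\,\sP^\pm(u)=\lambda_\pm\sP^\pm(uq)+\lambda_\pm^{-1}\bar d(uq^{-1})\,\sP^\pm(uq^{-1}),
\]
which is the second equation in~\eqref{TQ}. Now put $\Lambda=\diag(\lambda_+,\lambda_-)$ and
\[
\bar C(u)=\begin{pmatrix}\bar\sT^{(\h)}(u)&-\bar d(u)\\1&0\end{pmatrix},\qquad
\Psi(u)=\begin{pmatrix}\lambda_+\sQ^+(uq^{-1})&\lambda_-\sQ^-(uq^{-1})\\ \sQ^+(u)&\sQ^-(u)\end{pmatrix}.
\]
Equation~\eqref{TQn} says that $\bar C(u)\Psi(uq)=\Psi(u)\Lambda$. Taking determinants over $\mathcal B[[u^{-2}]]$ shows that $\det\Psi(u)=(\lambda_+-\lambda_-)\mathsf w(u)$. Hence
\[
\bar C(u)\bar C(uq)\cdots\bar C(uq^{n-1})=\Psi(u)\,\Lambda^n\,\Psi(uq^n)^{-1}.
\]
The barred series also satisfy~\eqref{rec}. As in Corollary~\ref{cor:mat}, the upper left entry of this product is thus $\bar\sT^{(j)}(uq^{j-\h})$ for $n=2j$. This proves~\eqref{Wr}.

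(3) Let $|q|>1$ and replace $u$ by $uq^{j+\h}$ in~\eqref{Wr}. Both series $\sP^\pm(uq^{2j+1})$ tend to $1$ coefficientwise, and $(\lambda_\mp/\lambda_\pm)^{2j}\to0$. For $|q|<1$, replace $u$ by $uq^{-j-\h}$ and use $\sQ^\pm(uq^{-2j-1})\to1$.
\end{proof}

\section{Applications and perspectives}\label{sec6}

\subsection{Quotients and spin chains}
The results that~\cite{BGL} deduces from~\eqref{TT} no longer depend on a conjecture. They include the TT-relations for $O_q$, the T- and Y-systems, and the TT-relations for open chains with arbitrary spins and inhomogeneities~\cite[Sec.\,3.4, Sec.\,7.1, Prop.\,5.2]{BGL}. Theorem~\ref{thm:TT} makes no assumption on the leading term of $\cK(u)$. It therefore applies to the augmented algebra of~\cite[Sec.\,7.3]{BGL} without any limiting procedure. Theorem~\ref{thm:Q} passes to all quotients of $\Aq$, in particular to $O_q$ and to the spin chains.

At a root of unity, Theorem~\ref{thm:root} and Corollary~\ref{cor:mat} combine to give
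\[
\tr\bigl(C(u)C(uq)\cdots C(uq^{p-1})\bigr)=\Omega(uq^{\frac{p-1}2}).
\]
On a finite-dimensional irreducible $\Aq$-module, $d(u)$ and $\Omega(u)$ act by scalar series. This identity is then a closed functional equation of degree $p$ for the eigenvalues of $\sT^{(\h)}(u)$.

\subsection{Open questions}
Our $\Theta$ is given by dual bases. We do not obtain the expression through root vectors asked for in~\cite[Sec.\,1.3]{BG26}. We also leave open how the series $\sQ^\pm(u)$ relate to the polynomial solutions of the inhomogeneous TQ-relations.

\appendix

\section{Comparison with the recursive fusion}\label{apA}
Let $q$ not be a root of unity, and let $n=2j$. In~\cite{BGL} the spin-$j$ space has a basis $|j,j-m\rangle$, $0\le m\le n$. We identify it with $S^n$ by
\[
s_m=\chi_{n,m}|j,j-m\rangle,\qquad \chi_{n,m}=\prod_{k=0}^{m-1}\frac{\sqrt{[n-k]_q[k+1]_q}}{[k+1]_q}.
\]
The non-zero entries of the map $\mathcal E^{(j)}$ of~\cite[App.\,A.1]{BGL} are $\chi_{n-1,m}/\chi_{n,m}$ and $\chi_{n-1,m-1}/\chi_{n,m}$. Thus $\mathcal E^{(j)}s_m=\up\ot s_m+\dn\ot s_{m-1}$, so $\mathcal E^{(j)}$ is the inclusion $S^n\subset V\ot S^{n-1}$. The map $\mathcal F^{(j)}$ is a left inverse of it. Hence $\mathcal F^{(j)}X\mathcal E^{(j)}=X|_{S^n}$ for every operator $X$ that preserves $S^n$.

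By induction, the fused R-matrix $R^{(\h,j)}(wq^{j-\h})$ of~\cite[Def.\,2.2]{BGL} is then the restriction of $R_{0n}(w)R_{0,n-1}(wq)\cdots R_{01}(wq^{n-1})$ to $V\ot S^n$. Permutations act trivially on $S^n$, so this is also the restriction of $Y_n(w)$. The formula for $R^{(\h,j)}$ in~\cite[Ex.\,2.3]{BGL}, proved in~\cite[Lem.\,4.14]{LBG}, becomes~\eqref{Ln} in the basis $s_m$. As an identity of Laurent polynomials in $q$ and $w$, it holds for every $q$.

The recursion~\cite[Def.\,2.5]{BGL} now reads
\[
\cK^{(j)}(u)=\cK_1(u_1)\,R_{12}(u_1u_2)\cdots R_{1n}(u_1u_n)\,\cK^{(j-\h)}_{2\cdots n}(uq^\h)\big|_{S^n},\qquad u_a=uq^{a-j-\h}.
\]
Its solution is $\bK(u_1,\dots,u_n)|_{S^n}$, written in the lexicographic order.

Finally, \cite[Sec.\,2.6]{BGL} defines $K^{+(j)}(u)$ as the transpose of a fused scalar K-matrix at $u^{-1}q^{-1}$, divided by $f^{(j)}(u)=\prod_{a<b}\xi(u_au_b)$. By the symmetry property of~\cite[Sec.\,2.5.3]{BGL}, which does not use the conjecture, transposition commutes with the fusion of these matrices. So $f^{(j)}(u)K^{+(j)}(u)$ is the restriction to $S^n$ of the product $\bK$ built from $w\mapsto K^+(1/wq)$, at the points $w_a=1/(qu_{n+1-a})$. Reversing the tensor factors turns this product into $\bK^+(u_1,\dots,u_n)$. This agrees with Definition~\ref{def:fus}.

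\section{Proof of Proposition~\ref{prop:inner}}\label{apB}
Let $M$ be a finite direct sum of tensor products of modules $V_a$, $a\in\Sigma$. Let $A$ be the image of $H$ in $\End M$. Every function of $h$ acts on $M$ as a polynomial in $K_1$. So $\gamma$ and $\varsigma^2=(-1)^h$ lie in $A$, and it remains to show that $\varsigma\in A$.

Let $H'$ be the Hopf algebra obtained from $H$ by adjoining a group-like element $\varsigma$ with $\varsigma^4=1$, which acts on $H$ by the involution of Section~\ref{sec4}. Each $V_a$ is an $H'$-module. The maps $\omega\colon V_a\ot V_{aq}\to\C$ and $\check R(a/b)\colon V_a\ot V_b\to V_b\ot V_a$ are $H'$-linear. So $S^n$ is an $H'$-submodule $S^n_a$ of $V_a\ot\cdots\ot V_{aq^{n-1}}$, and \eqref{ses} is an exact sequence of $H'$-modules.

Let $G'$ be the Grothendieck ring of finite-dimensional $H'$-modules. The classes $[V_a]$, $a\in\Sigma$, commute in $G'$. Indeed, for $a,b\in\Sigma$ the map $\check R(a/b)$ is invertible unless $a/b=q^{\pm1}$. In that case the image of each of $\check R(q)$ and $\check R(q^{-1})$ is the kernel of the other.

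We use two known facts about finite-dimensional $H$-modules of type~1. Their Grothendieck ring $G$ is the polynomial ring on the $[V_a]$, $a\in\Sigma$~\cite{FR99}. Every simple module is a tensor product of modules $S^n_a$, $a\in\Sigma$~\cite{CP91}. By the first fact, there is a ring homomorphism $G\to G'$ with $[V_a]\mapsto[V_a]$. By~\eqref{ses}, it sends $[S_a^n]$ to $[S_a^n]$. By the second fact, it then sends the class of each simple module $L$ to the class of an $H'$-module $L'$ that restricts to $L$. It also sends $[M]$ to $[M]$. Hence every $H'$-composition factor of $M$ is one of the modules $L'$.

The image of $H'$ in $\End M$ is $A'=A+A\varsigma$, and $I=A\cap A\varsigma$ is an ideal of $A'$. The quotient $A'/I=A/I\oplus A\varsigma/I$ has an automorphism that fixes $A/I$ and negates $\varsigma$. Suppose that $A'/I\neq0$. Take a simple module over it, and the twist of that module by the automorphism. Both are composition factors of the faithful $A'$-module $M$, and they have the same restriction to $H$. So both are isomorphic to the same $L'$. By Schur's lemma for $L$, an isomorphism between them is a scalar. It must also anticommute with $\varsigma$, which is impossible. Hence $I=A'$ and $\varsigma\in A$.\qed

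\section{The coaction on the centre}\label{apC}

\begin{lem}
Let $q$ not be a root of unity, and let $\delta'\colon\Aq\to\Aq\ot H$ be a comodule algebra structure that agrees with $\delta$ on $O_q$. Then $\delta'(z)=z\ot1$ for all $z\in\mathcal Z$.
\end{lem}
\begin{proof}
First let $0\ne x\in N$ be homogeneous in each of $y_0,y_1$, and suppose that $y_ix=\chi_ixy_i$ for some $\chi_0,\chi_1\in\C^*$. Write $K_ixK_i^{-1}=q^{-m_i}x$, so that $m_0+m_1=0$. Let $n_i$ and $n_i'$ be maximal with $\ell_i^{n_i}x\neq0$ and $r_i^{n'_i}x\neq0$. Apply $\ell_i^{n_i+1}$ and $r_i^{n'_i+1}$ to the relation. By~\eqref{Leib}, this gives $\chi_i=q^{m_i-2n_i}$ and $\chi_i=q^{2n'_i-m_i}$. Hence $n_i+n_i'=m_i$. Summing over $i$ gives $n_0=n_1=0$, so $x$ is a scalar by (H3).

Next let $X\in H$ commute with $f_0$ and $f_1$. Expand it by (H1) in a basis of $H^0N^+$ made of monomials, with coefficients in $N$. Consider the terms of $[f_i,X]=0$ of greatest length in $N$. They show that the homogeneous components of greatest length among these coefficients are elements $x$ as above. Hence $X\in H^0N^+$. Applying $\phi$, we see that an element commuting with $e_0$ and $e_1$ lies in $NH^0$.

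Now $\delta'(z)$ commutes with $e_i+w_iK_i+f_i$. Its component of highest degree commutes with the $e_i$, and so lies in $\Aq\ot NH^0$. Its component of lowest degree commutes with the $f_i$, and so lies in $\Aq\ot H^0N^+$. Therefore $\delta'(z)$ has degree $0$ and lies in $\Aq\ot H^0$. Since it commutes with $e_1$, it lies in $\Aq\ot1$. The counit axiom gives $\delta'(z)=z\ot1$.
\end{proof}

\end{document}
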